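\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\lin}{\operatorname{span}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\charfun}{\mathbf 1}
\allowdisplaybreaks

\begin{document}
\title[A stopping time proof for orthogonal spline systems]{A stopping time proof of the weak type inequality for multivariate orthogonal spline systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M.~Passenbrunner's theorem that maximal sign transforms of orthonormal tensor product spline series are of weak type $(1,1)$ if the partitions are regular and direction regular. The function is decomposed by means of a stopping time and the spline projectors themselves. In dimension at least two, only basic properties of B-splines are needed. We also avoid a lemma on totally positive matrices from the original argument, which fails in the generality required there.
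\end{abstract}

\maketitle

\section{Introduction}
This article contains a new proof of the main result of \cite{P}, a weak type inequality of martingale type for orthonormal systems of tensor product splines. We first recall its models, for martingales and for splines in one variable.

Let $\mathbb E_n$ be the conditional expectations with respect to a filtration on a probability space. By D.~L.~Burkholder's theorem \cite{Burkholder},
\begin{equation}\label{eq:burk}
	\mathbb P\Big(\sup_M\Big|\sum_{n\leq M}\varepsilon_n(\mathbb E_n-\mathbb E_{n-1})f\Big|>\lambda\Big)\leq \frac{C}{\lambda}\|f\|_1,\qquad\lambda>0,
\end{equation}
for all signs $(\varepsilon_n)$. R.~F.~Gundy \cite{Gundy} derived this from a decomposition of $f$ by stopping times.

Now let the filtration be generated by partitions of an interval, with one new knot in each step, and replace $\mathbb E_n$ by the orthogonal projector onto the splines of order $k$. These projectors are uniformly bounded on $L^\infty$ by A.~Shadrin's theorem \cite{Shadrin}, and their kernels decay geometrically \cite{PS}. For arbitrary knots, the resulting orthonormal system is unconditional in $L^p$, $1<p<\infty$; see \cite{GK} for $k=2$ and \cite{P2014} for all $k$. A.~Kamont and K.~Keryan obtained the analogue of \eqref{eq:burk} for $(k-1)$-regular knots by Calder\'on--Zygmund theory (we quote this from \cite[Section~1]{P}).

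M.~Passenbrunner \cite{P} constructed orthonormal systems $(f_\nu)$ of tensor product splines of order $k=(k_1,\ldots,k_d)$ on a $d$-dimensional rectangle. His main theorem states that
\begin{equation}\label{eq:intro}
	\Big|\Big\{\sup_M\Big|\sum_{\nu\leq M}\varepsilon_\nu\langle f,f_\nu\rangle f_\nu\Big|>\lambda\Big\}\Big|\leq\frac{C}{\lambda}\|f\|_1,\qquad\lambda>0,
\end{equation}
if the filtration is $k$-regular and direction $k$-regular. We prove this for the same systems, under the same hypotheses, and for every $d\geq1$ (Theorem~\ref{thm:main}).

As in \cite{P}, we write $f=h+g$, treat $h$ in $L^2$, and treat $g$ in $L^1$ outside of a small set. The simplification comes from three points.
\begin{enumerate}
\item Let $K_n$ be a positive operator dominating the spline projector $P_n$, and let $\tau$ be the first time at which $K_n|f|>\lambda$. We put
\[
	h=\sum_n P_{n-1}(f\charfun_{\{\tau=n\}}).
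\]
Then $\|h\|_2^2\leq C\lambda\|f\|_1$ follows by expanding the square. This replaces the auxiliary family of rectangles, the dyadic extension of the filtration, the local projectors and the use of Remez' inequality in \cite{P}.
\item To estimate $g$, we group the refinement steps by the number of knots that separate a point from the complement of its neighbourhood. Each group contributes one term of a geometric series. This replaces the characteristic intervals, the lemmas that count them, and the case analysis of \cite[Section~5.4]{P}.
\item For $d\geq2$, the hypotheses force the lengths of B-spline supports to vary at most polynomially with their index distance. Hence an elementary $L^2$ argument gives all pointwise estimates, without total positivity and without Shadrin's theorem. This also closes a gap in \cite{P}; see the remark after Proposition~\ref{prop:dual}.
\end{enumerate}
We use without proof the basic properties of B-splines, the Marcinkiewicz interpolation theorem and, only if $d=1$, the decay estimate of \cite{PS}. No result of \cite{P} is used.

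The decomposition in (1) is modelled on Gundy's. Passing to the preceding level and expanding the square are familiar devices for martingales and for non-doubling Calder\'on--Zygmund decompositions; see for instance \cite{LMP}. The idea of replacing averages by an approximate identity, so that no smoothness of the kernel is needed, is due to X.~T.~Duong and A.~McIntosh \cite{DM}. For locally supported systems, such as discontinuous piecewise polynomials, a Gundy type decomposition is given in \cite{GKP}.

Section~\ref{sec:prelim} fixes the notation for splines, and Section~\ref{sec:system} describes the systems $(f_\nu)$. In Section~\ref{sec:main} we state the theorem and work out the consequences of its hypotheses. The proof is completed in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
We write $A\lesssim B$ if $A\leq CB$ with a constant depending only on $k$ (hence on $d$) and, from Section~\ref{sec:main} on, on the regularity parameters $\gamma,\beta$. The symbols $\gtrsim$ and $\simeq$ are used accordingly. Atoms are taken half-open, which affects only null sets.

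\subsection{Spline spaces}
Let $\mathscr F$ be the $\sigma$-algebra on $[a,b)$ with atoms $[t_i,t_{i+1})$, where $a=t_0<\cdots<t_R=b$. We call $t_1,\ldots,t_{R-1}$ its \emph{knots}, and set $t_i=a$ for $i<0$ and $t_i=b$ for $i>R$. For a positive integer $k$, the space $S_k(\mathscr F)$ consists of the functions that are polynomials of degree less than $k$ on each atom and, if $k\geq2$, belong to $C^{k-2}$. Its B-spline basis is $(N_i)_{i=1-k}^{R-1}$, where $N_i$ is determined by $t_i,\ldots,t_{i+k}$ and has support $F_i=[t_i,t_{i+k}]$. We have (see \cite[Chapter~5]{DL})
\begin{equation}\label{eq:bspline}
	N_i\geq0,\quad\sum_iN_i=1,\quad\int N_i=\frac{|F_i|}{k},\quad
	\Big\|\sum_ia_iN_i\Big\|_2^2\simeq\sum_ia_i^2|F_i|.
\end{equation}
The sets $F_i$ are simply called the \emph{supports} of $\mathscr F$. Up to an endpoint, any $k$ consecutive atoms form a support, and so does the leftmost atom alone. A support remains a support as long as no knot is inserted into its interior.

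For a set $\Omega$ of indices and $i\in\Omega$, let $N_i^\Omega$ be the element of $\lin\{N_j:j\in\Omega\}$ with $\langle N_i^\Omega,N_j\rangle=\delta_{ij}$ for all $j\in\Omega$. If $\Omega$ contains all indices, we write $N_i^*$.

\begin{thm}[{\cite[Theorem~1.2]{PS}}]\label{thm:PS}
There is $q_0\in(0,1)$, depending only on $k$, such that the coefficients of $N_i^*=\sum_ja_jN_j$ satisfy
\[
	|a_j|\lesssim q_0^{|i-j|}/|\conv(F_i\cup F_j)|.
\]
\end{thm}

The next estimate is much more elementary and holds for every $\Omega$. It is a standard fact on band matrices (cf.\ \cite{deBoor,Demko}); we include the proof.

\begin{lem}\label{lem:band}
There is $q_0\in(0,1)$, depending only on $k$, such that the coefficients of $N_i^\Omega=\sum_{j\in\Omega}a_jN_j$ satisfy
\[
	|a_j|\lesssim q_0^{|i-j|}(|F_i|\,|F_j|)^{-1/2}.
\]
\end{lem}
\begin{proof}
Put $E_p=\sum_{|j-i|\geq p}a_j^2|F_j|$. Since $E_0\simeq\|N_i^\Omega\|_2^2=a_i\leq(E_0/|F_i|)^{1/2}$, we have $E_0\lesssim1/|F_i|$. For $p\geq k$, let
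\[
	w=\sum_{|j-i|\geq p}a_jN_j,\qquad w'=\sum_{p-k\leq|j-i|<p}a_jN_j.
\]
Then $w$ is orthogonal to $N_i^\Omega$, and $w\cdot(N_i^\Omega-w-w')=0$. Hence $\|w\|_2^2=-\langle w,w'\rangle$ and $\|w\|_2\leq\|w'\|_2$. By \eqref{eq:bspline}, $E_p\leq C(E_{p-k}-E_p)$, that is, $E_p\leq\frac{C}{C+1}E_{p-k}$. Now iterate and use $a_j^2|F_j|\leq E_{|j-i|}$.
\end{proof}

\subsection{Tensor product splines}
Let $I=I^1\times\cdots\times I^d$ be a bounded rectangle and $\mathscr F_n=\mathscr F_n^1\otimes\cdots\otimes\mathscr F_n^d$, $n\geq0$, with $\sigma$-algebras $\mathscr F_n^\delta$ on $I^\delta$ as above. We always assume that $(\mathscr F_n)$ is an \emph{interval filtration in standard form}: $\mathscr F_0$ is trivial, and for $n\geq1$ we obtain $\mathscr F_n$ from $\mathscr F_{n-1}$ by inserting one knot $z_n$ in one direction $\delta_n$.

Given $k=(k_1,\ldots,k_d)$, let $P_n$ be the orthogonal projector onto
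\[
	S_n=S_{k_1}(\mathscr F_n^1)\otimes\cdots\otimes S_{k_d}(\mathscr F_n^d),
\]
and put $P_{-1}=0$. The kernel $P_n(x,y)$ is the product of the univariate kernels $\sum_iN_i^*(x_\delta)N_i(y_\delta)$. It is bounded, so $P_n$ acts on $L^1$. B-splines and supports in direction $\delta$ are always of order $k_\delta$.

For $x\leq y$ in $I^\delta$, let $d_n^\delta(x,y)=d_n^\delta(y,x)$ be the number of knots of $\mathscr F_n^\delta$ in $(x,y]$. For $x,y\in I$, put $d_n(x,y)=\sum_\delta d_n^\delta(x_\delta,y_\delta)$. These distances satisfy the triangle inequality, vanish for $n=0$, and increase by $0$ or $1$ in each step.

\section{Orthonormal tensor spline functions}\label{sec:system}
We recall the construction of \cite[Section~3]{P}. Let $(f_{0,m})_{m=1}^{M_0}$ be any orthonormal basis of $S_0$. For $n\geq1$, let $\psi_n$ be an $L^2$-normalized spline for $\mathscr F_n^{\delta_n}$ that is orthogonal to all splines for $\mathscr F_{n-1}^{\delta_n}$.

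The directions $j\neq\delta_n$ are run through in nested loops, in any order of nesting. Each pass of the loop for direction $j$ applies the Gram--Schmidt procedure to the B-splines of $\mathscr F_n^j$, in an arbitrary order that may change from pass to pass. The tensor products of $\psi_n$ with the current Gram--Schmidt functions are the functions $f_{n,m}$, $1\leq m\leq M_n$, of \emph{level} $n$. For $d=1$, this means $M_n=1$ and $f_{n,1}=\psi_n$.

Only the following properties of the construction will be used.
\begin{enumerate}[(a)]
\item The functions of level $n$ form an orthonormal basis of $S_n\ominus S_{n-1}$.
\item Each $f_{n,m}$ is a tensor product of $L^2$-normalized factors. The factor in direction $\delta_n$ is $\psi_n$. In a direction $j\neq\delta_n$, it is a multiple of a function $N_{\mu_j}^{\Omega_j}$ for $\mathscr F_n^j$. (Here $\Omega_j$ indexes the B-splines processed so far in the current pass, and $\mu_j$ the last one.)
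\item For fixed $n$, the map $m\mapsto(\mu_j)_{j\neq\delta_n}$ is injective.
\end{enumerate}
We write $(f_\nu)$ for the functions $f_{n,m}$ in the lexicographic order of $(n,m)$.

\section{Unconditional convergence of multivariate orthogonal spline series}\label{sec:main}

\begin{defin}[{\cite[Definition~4.1]{P}}]
The filtration $(\mathscr F_n)$ is \emph{$k$-regular with parameter $\gamma$} if $|F|\leq\gamma|F'|$ whenever $F,F'$ are supports of the same $\mathscr F_n^\delta$ at distance zero.

It is \emph{direction $k$-regular with parameter $\beta$} if the following holds for every direction $\delta$. Whenever $A_1\supsetneq\cdots\supsetneq A_\beta$ are atoms of $\mathscr F_{n_1},\ldots,\mathscr F_{n_\beta}$, respectively, no support of $\mathscr F_{n_1}^\delta$ that contains the $\delta$th side of $A_1$ is a support of $\mathscr F_{n_\beta}^\delta$.
\end{defin}

\begin{thm}[{\cite[Theorem~4.2]{P}}]\label{thm:main}
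Suppose that $(\mathscr F_n)$ is $k$-regular with parameter $\gamma$ and direction $k$-regular with parameter $\beta$. Then \eqref{eq:intro} holds for all $f\in L^1(I)$ and all real numbers $\varepsilon_\nu$ with $|\varepsilon_\nu|\leq1$, with a constant $C$ that depends only on $k$, $\gamma$ and $\beta$.
\end{thm}

By interpolation and duality, $(f_\nu)$ is then an unconditional basic sequence in $L^p$, $1<p<\infty$. The hypotheses of Theorem~\ref{thm:main} are in force from now on. We fix $q_0$ such that Theorem~\ref{thm:PS} and Lemma~\ref{lem:band} hold for the orders $k_1,\ldots,k_d$, and put $q=q_0^{1/2}$ and $\rho=q^{1/2}$.

\subsection{Analysis of regularity}
The following quantities refer to a single $\sigma$-algebra $\mathscr F_n^\delta$. We omit $n$ and $\delta$ when they are fixed, and then write $k$ for $k_\delta$. For $x\in[t_i,t_{i+1})$, put $\ell(x)=|F_i|$, and define
\[
	r(x,y)=|x-y|+\ell(x)+\ell(y),\qquad K(x,y)=\frac{q^{d(x,y)}}{r(x,y)}.
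\]
The atom of $x$ has length at most $\ell(x)$. By regularity,
\begin{equation}\label{eq:R1}
	\ell(x)\simeq|F|\quad\text{for each support $F$ meeting the closure of the atom of $x$,}
\end{equation}
and $\ell(y)\leq\gamma^{d(x,y)}\ell(x)$. Adding the lengths of the atoms from $x$ to $y$, we get
\begin{equation}\label{eq:R2}
	r(x,y)\leq(d(x,y)+3)\gamma^{d(x,y)}\ell(x)\leq3(2\gamma)^{d(x,y)}\ell(x).
\end{equation}
Moreover,
\begin{equation}\label{eq:R3}
	r(x,y)\lesssim|x-y|+\ell(x).
\end{equation}
For $d(x,y)\leq k$ this follows from \eqref{eq:R2}. Otherwise, a support adjacent to the atom of $y$ lies between $x$ and $y$, so that $\ell(y)\lesssim|x-y|$. Finally,
\begin{equation}\label{eq:K}
	\int K(x,y)\dif x\lesssim1,\qquad K(x,y)\simeq K(x',y)\quad\text{if }d(x,x')\leq k.
\end{equation}
The first estimate follows by summing over the atoms, and the second from \eqref{eq:R2} and $r(x',y)\leq r(x',x)+r(x,y)$. The second applies in particular if $x$ and $x'$ lie in a common support. Both also hold for the kernel $\widetilde K$ that is defined with $\rho$ in place of $q$.

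For $x,y\in I$, we put $K_n(x,y)=\prod_\delta K_n^\delta(x_\delta,y_\delta)$, and define $\widetilde K_n$ likewise.

\subsection{Analysis of direction regularity}
For $d\geq2$, a single undivided support restricts the refinement everywhere.

\begin{lem}\label{lem:idle}
Let $d\geq2$ and $n_0\leq n_1$. Suppose that no knot is inserted into the interior of some support $B$ of $\mathscr F_{n_0}^\delta$ up to time $n_1$. Then, in every direction $j$, each atom of $\mathscr F_{n_0}^j$ is a union of at most $\kappa=2^{\beta2^\beta}$ atoms of $\mathscr F_{n_1}^j$.
\end{lem}
\begin{proof}
For $j\neq\delta$, we show this with $2^\beta$ in place of $\kappa$. The successive splittings of an atom form a binary tree. If it has more than $2^\beta$ leaves, there is a strictly decreasing chain of $\beta$ atoms in direction $j$, taken at times in $[n_0,n_1]$. Choose $x\in I$ with $x_j$ in the smallest of them and $x_\delta$ in the interior of $B$. At those times, the $d$-dimensional atoms containing $x$ decrease strictly, while $B$ remains a support. This contradicts direction regularity.

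For $j=\delta$, pick $i\neq\delta$. By the first part, $[n_0,n_1]$ splits into at most $2^\beta$ time intervals on which the leftmost atom of $\mathscr F_n^i$ is constant. This atom is a support, so on each time interval the first part applies with the roles of $i$ and $\delta$ exchanged. The steps that link these time intervals are steps in direction $i$. Hence an atom of $\mathscr F_{n_0}^\delta$ is split into at most $(2^\beta)^{2^\beta}$ atoms.
\end{proof}

\begin{lem}\label{lem:growth}
Let $d\geq2$. There is $\alpha=\alpha(k,\gamma,\beta)$ such that, in each direction and for all $n,x,y$,
\[
	r_n(x,y)\lesssim(1+d_n(x,y))^\alpha\ell_n(x).
\]
\end{lem}
\begin{proof}
By \eqref{eq:R2} and \eqref{eq:R3}, it suffices to prove $|x-y|\leq C_0s^\alpha\ell_n(x)$ if $s=d_n(x,y)\geq1$. We use induction on $s$, for all $n$ at once. By \eqref{eq:R2}, we can choose $C_0$ so that the claim holds for $s<4(k+1)$ and every $\alpha\geq0$.

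For $s\geq4(k+1)$, put $p=\lfloor s/(k+1)\rfloor-1$. Then
\[
	s-p-1\geq k(p+1),\qquad s-p\leq\theta s\quad\text{with }\theta=1-\frac1{2k+2}.
\]
Choose $n_0<n$ with $d_{n_0}(x,y)=s-p$. At time $n_0$, there are $s-p-1$ atoms strictly between those of $x$ and $y$, and they contain $p+1$ non-overlapping supports. Only $p$ further knots arrive between $x$ and $y$ up to time $n$, so one of these supports stays undivided. By Lemma~\ref{lem:idle}, the support that defines $\ell_{n_0}(x)$ consists of at most $k\kappa$ atoms of time $n$. Hence \eqref{eq:R2} gives $\ell_{n_0}(x)\leq C_1\ell_n(x)$ with $C_1=C_1(k,\gamma,\beta)$. By the induction hypothesis,
\[
	|x-y|\leq C_0(\theta s)^\alpha\ell_{n_0}(x)\leq C_1\theta^\alpha\cdot C_0s^\alpha\ell_n(x).
\]
Thus any $\alpha$ with $C_1\theta^\alpha\leq1$ works.
\end{proof}

\subsection{Pointwise estimates}

\begin{prop}\label{prop:dual}
Fix $n$ and a direction. Let $\Omega$ be any set of indices if $d\geq2$, and the set of all indices if $d=1$. Then, for $i\in\Omega$ and all $x$,
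\[
	|N_i^\Omega(x)|\lesssim K(x,y),\qquad y\in F_i.
\]
\end{prop}
\begin{proof}
Write $N_i^\Omega=\sum_ja_jN_j$. By \eqref{eq:bspline}, it suffices to show $|a_j|\lesssim K(x,y)$ whenever $x\in F_j$. In this case $|i-j|\geq d(x,y)-k$, and $|F_j|\simeq\ell(x)$, $|F_i|\simeq\ell(y)$ by \eqref{eq:R1}.

If $d=1$, apply Theorem~\ref{thm:PS} and note that $|\conv(F_i\cup F_j)|\gtrsim r(x,y)$. If $d\geq2$, Lemmas~\ref{lem:band} and~\ref{lem:growth} give
\[
	|a_j|\lesssim\frac{q_0^{d(x,y)}(1+d(x,y))^\alpha}{r(x,y)}\lesssim K(x,y).\qedhere
\]
\end{proof}

\begin{remark}
In \cite{P}, the decay of $N_i^\Omega$ is deduced from Lemma~2.7 of that paper. That lemma asserts
\[
	0\leq(-1)^{i+j}C^{-1}(i,j)\leq(-1)^{i+j}B^{-1}(i,j)
\]
for every principal submatrix $C$ of an invertible totally positive matrix $B$. This is known for sets of consecutive indices, but it fails in general, even for the absolute values. Indeed, $B=(2^{-|i-j|})_{i,j=1}^3$ is totally positive with $B^{-1}(1,3)=0$, whereas the index set $\{1,3\}$ gives $C^{-1}(1,3)=-4/15$. Non-consecutive sets $\Omega$ do occur in Section~\ref{sec:system}, and Proposition~\ref{prop:dual} covers them under the hypotheses of Theorem~\ref{thm:main}. We make no claim about such sets for arbitrary filtrations.
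\end{remark}

For $n\geq1$, let $V_n$ be the support of $\mathscr F_n^{\delta_n}$ with left endpoint $z_n$, and let $Z_n=\{\xi\in I:\xi_{\delta_n}\in V_n\}$. Put $Z_0=I$ and
\[
	W_n(x,y)=\sum_{m=1}^{M_n}|f_{n,m}(x)f_{n,m}(y)|,\qquad n\geq0.
\]

\begin{prop}\label{prop:kernels}
For $n\geq0$ and $x,y\in I$,
\[
	|P_n(x,y)|\lesssim K_n(x,y),\qquad W_n(x,y)\lesssim\int_{Z_n}K_n(x,\xi)K_n(\xi,y)\dif\xi.
\]
\end{prop}
\begin{proof}
The first estimate follows from Proposition~\ref{prop:dual} and $\sum_iN_i=1$. For $n=0$, the second one follows from $K_0\simeq1/|I|$ and $W_0(x,y)^2\leq P_0(x,x)P_0(y,y)$.

Let $n\geq1$ and let $\varphi$ be a univariate factor of $f_{n,m}$. If $\varphi$ is a multiple of $N_\mu^\Omega$ as in (b), then $\varphi=\langle\varphi,N_\mu\rangle N_\mu^\Omega$. If $\varphi=\psi_n$, let $\mu$ be the index of the support $V_n$. The B-splines with $z_n\notin F_i$ belong to the previous spline space, so
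\[
	\psi_n=\sum_{i:\,z_n\in F_i}\langle\psi_n,N_i\rangle N_i^*.
\]
This sum has $k_{\delta_n}+1$ terms, and $|F_i|\simeq|F_\mu|$ in each of them. In both cases $|\langle\varphi,N_i\rangle|\leq|F_i|^{1/2}$, so Proposition~\ref{prop:dual} and \eqref{eq:K} give
\[
	|\varphi(x)|\lesssim|F_\mu|^{1/2}K(x,\xi),\qquad\xi\in F_\mu.
\]
As $\int N_\mu\simeq|F_\mu|$, it follows that
\[
	|\varphi(x)\varphi(y)|\lesssim\int N_\mu(\xi)K(x,\xi)K(\xi,y)\dif\xi.
\]
Multiply over all directions and sum over $m$. The tensor product B-splines that appear vanish outside $Z_n$ and are distinct by (c). Hence their sum is at most $\charfun_{Z_n}$.
\end{proof}

\subsection{A summation lemma}
The influence of step $n\geq1$ at a point $y\in I$ will be measured by
\[
	\omega_n(y)=\rho^{d_n^j(y_j,z_n)}\frac{\ell_n^j(z_n)}{r_n^j(y_j,z_n)},\qquad\text{where }j=\delta_n.
\]
Note that the fraction is at most $1$.

\begin{lem}\label{lem:sum}
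Let $1\leq n_0\leq n_1$ and $x,y\in I$. If $d_{n_0}^\delta(x_\delta,y_\delta)=d_{n_1}^\delta(x_\delta,y_\delta)>k_\delta$ for some direction $\delta$, then
\[
	\sum_{n=n_0}^{n_1}\omega_n(y)\lesssim1.
\]
\end{lem}
\begin{proof}
Since $\omega_{n_0}\leq1$, we only need to consider $n_0<n\leq n_1$. Let $B$ be the support formed by the $k_\delta$ atoms of $\mathscr F_{n_0}^\delta$ next to the atom of $y_\delta$, on the side of $x_\delta$. No knot arrives between $x_\delta$ and $y_\delta$. Thus, up to time $n_1$, the support $B$ stays undivided and adjacent to the atom of $y_\delta$.

\textsc{Case $d\geq2$.} By Lemma~\ref{lem:idle}, each atom of each $\mathscr F_{n_0}^j$ receives fewer than $\kappa$ knots. Since $\omega_n(y)\leq\rho^{d_{n_0}^j(y_j,z_n)}$ for $j=\delta_n$, the sum is at most $2d\kappa/(1-\rho)$.

\textsc{Case $d=1$.} By \eqref{eq:R1}, $\ell_n(y)\simeq|B|$ throughout. Fix $p\geq0$ and one of the half-lines $(-\infty,y]$ and $(y,\infty)$. Let $\zeta_1,\ldots,\zeta_J$ be those knots $z_n$ in this half-line for which $d_n(y,z_n)=p$, in the order of insertion. They move towards $y$, because a later knot farther out would have distance at least $p+1$. Put $\eta_i=|B|+|\zeta_i-y|$. By \eqref{eq:R2},
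\[
	|B|\leq\eta_J<\cdots<\eta_1\lesssim(2\gamma)^p|B|.
\]
If $z_n=\zeta_i$, then $r_n(y,z_n)\gtrsim\eta_i$. If moreover $i>k$, then $\zeta_{i-k},\ldots,\zeta_i$ are knots of $\mathscr F_n$, so a support with endpoint $\zeta_i$ lies between $\zeta_{i-k}$ and $\zeta_i$. By \eqref{eq:R1}, $\ell_n(z_n)\lesssim\eta_{i-k}-\eta_i$, and therefore
\[
	\frac{\ell_n(z_n)}{r_n(y,z_n)}\lesssim\min\Big(1,\frac{\eta_{i-k}}{\eta_i}-1\Big)\leq\log_2\frac{\eta_{i-k}}{\eta_i}.
\]
These logarithms telescope. Hence the knots $\zeta_1,\ldots,\zeta_J$ contribute at most a constant multiple of
\[
	\rho^p\big(k+k\log_2(\eta_1/\eta_J)\big)\lesssim\rho^p(1+p).
\]
It remains to sum over $p$ and the two half-lines.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{A maximal function}
Put $K_nu(x)=\int_IK_n(x,y)u(y)\dif y$ and $\mathscr Mu=\sup_nK_n|u|$. The next lemma follows from Passenbrunner's maximal inequality \cite{P2021}. For completeness we give a direct proof, based on an overlap argument that also appears in \cite[Section~5.2]{P}.

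\begin{lem}\label{lem:max}
The operator $\mathscr M$ is of weak type $(1,1)$ and bounded on $L^2$, with constants $\lesssim1$.
\end{lem}
\begin{proof}
For $s\in\mathbb N_0^d$, an \emph{$s$-block} of level $n$ is a rectangle whose $\delta$th side consists of $s_\delta+1$ consecutive atoms of $\mathscr F_n^\delta$, for each $\delta$. Let $\mathscr M_su(x)$ be the supremum of the averages of $|u|$ over the $s$-blocks of any level containing $x$ (and $0$ if there are none). The smallest rectangle containing the atoms of $x$ and $y$ in $\mathscr F_n$ is an $s$-block with $s_\delta=d_n^\delta(x_\delta,y_\delta)$, and its volume is at most $\prod_\delta r_n^\delta(x_\delta,y_\delta)$. For given $x$ and $n$, each $s$ arises from at most $2^d$ atoms. Hence, with $|s|=\sum_\delta s_\delta$,
\[
	\mathscr Mu\leq2^d\sum_sq^{|s|}\mathscr M_su.
\]
If two $s$-blocks contain a point in the same relative position, counted in atoms of their respective levels, then one contains the other. So in any finite family of $s$-blocks, the maximal ones cover each point at most $\prod_\delta(s_\delta+1)$ times. This yields
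\[
	|\{\mathscr M_su>\lambda\}|\leq\prod_\delta(s_\delta+1)\cdot\frac{\|u\|_1}{\lambda}.
\]
For $C=2^d\sum_s\rho^{|s|}$, the set $\{\mathscr Mu>C\lambda\}$ is contained in $\bigcup_s\{\mathscr M_su>\rho^{-|s|}\lambda\}$, and the weak type estimate follows by summation. By \eqref{eq:K}, $\mathscr M$ is bounded on $L^\infty$, so interpolation gives the $L^2$ bound.
\end{proof}

\subsection{Decomposition of $f$}
Fix $f\in L^1$, $\lambda>0$ and a level $L$. Define
\[
	T^*u=\max_M\Big|\sum_{\nu\leq M}\varepsilon_\nu\langle u,f_\nu\rangle f_\nu\Big|,
\]
where $M$ runs over the indices of the functions of level at most $L$. It suffices to prove $|\{T^*f>\lambda\}|\lesssim\|f\|_1/\lambda$ uniformly in $L$.

Let $\tau(y)$ be the least $n\in\{0,\ldots,L\}$ with $K_n|f|(y)>\lambda$, and let $\tau(y)=L+1$ if there is none. Put
\[
	v_n=f\charfun_{\{\tau=n\}},\qquad h=\sum_{n=1}^{L+1}P_{n-1}v_n,\qquad g=f-h.
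\]
Since $T^*f\leq T^*h+T^*g$, we may treat $h$ and $g$ separately.

\subsection{The function $h$}
For $n\leq p$ we have $\langle P_{n-1}v_n,P_{p-1}v_p\rangle=\langle v_n,P_{n-1}v_p\rangle$. Moreover, $K_{n-1}|f|\leq\lambda$ on $\{\tau=n\}$. By Proposition~\ref{prop:kernels},
\[
	\|h\|_2^2=\sum_{n=1}^{L+1}\Big\langle v_n,P_{n-1}\Big(v_n+2\sum_{p>n}v_p\Big)\Big\rangle
	\lesssim\sum_{n=1}^{L+1}\int_{\{\tau=n\}}|f|\cdot K_{n-1}|f|\leq\lambda\|f\|_1.
\]
Let $w=\sum_\nu\varepsilon_\nu\langle h,f_\nu\rangle f_\nu$, summed over the levels up to $L$, so that $\|w\|_2\leq\|h\|_2$. By (a), the partial sum of this series that ends with $f_{n,m}$ equals
\[
	P_{n-1}w+\sum_{\mu\leq m}\langle w,f_{n,\mu}\rangle f_{n,\mu}.
\]
Thus Proposition~\ref{prop:kernels} gives $T^*h\lesssim\mathscr Mw+\mathscr M(\mathscr Mw)$. By Lemma~\ref{lem:max},
\begin{equation}\label{eq:h}
	|\{T^*h>\lambda/2\}|\lesssim\frac{\|w\|_2^2}{\lambda^2}\lesssim\frac{\|f\|_1}{\lambda}.
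\end{equation}

\subsection{The function $g$}
By (a), $P_{p-1}f_{n,m}$ equals $f_{n,m}$ for $p>n$ and vanishes otherwise. Hence $\langle g,f_{n,m}\rangle=\langle f\charfun_{\{\tau\leq n\}},f_{n,m}\rangle$ for $n\leq L$, and so
\begin{equation}\label{eq:Tg}
	T^*g(x)\leq\int_{\{\tau\leq L\}}\sum_{n=\tau(y)}^LW_n(x,y)\,|f(y)|\dif y.
\end{equation}
For $y$ with $\tau(y)\leq L$, define
\[
	H(y)=\{x\in I:d_{\tau(y)}^\delta(x_\delta,y_\delta)\leq k_\delta\text{ for all }\delta\}.
\]
By \eqref{eq:K}, there is $c\gtrsim1$ such that $K_{\tau(y)}|f|(x)\geq cK_{\tau(y)}|f|(y)>c\lambda$ for $x\in H(y)$. So every $H(y)$ is contained in $G_\lambda=\{\mathscr Mf>c\lambda\}$, and $|G_\lambda|\lesssim\|f\|_1/\lambda$ by Lemma~\ref{lem:max}. We claim that
\begin{equation}\label{eq:tail}
	\sum_{n=\tau(y)}^L\int_{I\setminus H(y)}W_n(x,y)\dif x\lesssim1.
\end{equation}

We may assume $H(y)\neq I$, which implies $\tau(y)\geq1$. For $\tau(y)\leq n\leq L$, put
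\[
	D_n=\min_{x\notin H(y)}d_n(x,y).
\]
If $x\notin H(y)$, then $d_n(x,\xi)+d_n(\xi,y)\geq D_n$ for all $\xi$, and hence
\[
	K_n(x,\xi)K_n(\xi,y)\leq\rho^{D_n}\widetilde K_n(x,\xi)\widetilde K_n(\xi,y).
\]
Insert this into Proposition~\ref{prop:kernels}. Using \eqref{eq:K}, integrate first in $x$ and then in the variables $\xi_j$ with $j\neq\delta_n$. This gives
\begin{equation}\label{eq:onestep}
	\int_{I\setminus H(y)}W_n(x,y)\dif x\lesssim\rho^{D_n}\int_{V_n}\widetilde K_n^{\delta_n}(t,y_{\delta_n})\dif t\simeq\rho^{D_n}\omega_n(y),
\end{equation}
where the last step uses \eqref{eq:K} and $|V_n|=\ell_n^{\delta_n}(z_n)$.

The sequence $(D_n)$ is non-decreasing, so each value $D$ that it takes is taken on an interval of times $n_0\leq n\leq n_1$. Choose $x\notin H(y)$ with $d_{n_1}(x,y)=D$. Then
\[
	D=D_{n_0}\leq d_{n_0}(x,y)\leq d_{n_1}(x,y)=D,
\]
so $d_{n_0}^\delta(x_\delta,y_\delta)=d_{n_1}^\delta(x_\delta,y_\delta)$ in every direction. In some direction this number exceeds $k_\delta$, because $x\notin H(y)$ and $n_0\geq\tau(y)$. By Lemma~\ref{lem:sum}, $\sum_{n=n_0}^{n_1}\omega_n(y)\lesssim1$. Summing \eqref{eq:onestep}, we bound the left-hand side of \eqref{eq:tail} by a constant multiple of $\sum_{D\geq0}\rho^D$. This proves the claim.

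By \eqref{eq:Tg} and \eqref{eq:tail}, we have $\int_{I\setminus G_\lambda}T^*g\lesssim\|f\|_1$. Therefore
\[
	|\{T^*g>\lambda/2\}|\leq|G_\lambda|+\frac2\lambda\int_{I\setminus G_\lambda}T^*g\lesssim\frac{\|f\|_1}{\lambda}.
\]
Together with \eqref{eq:h}, this proves Theorem~\ref{thm:main}.\qed

\end{document}
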